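\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newcommand{\E}{\operatorname{E}}
\newcommand{\RX}{\mathsf{R_X}}
\newcommand{\RY}{\mathsf{R_Y}}
\newcommand{\MX}{\mathsf{M_X}}
\newcommand{\MY}{\mathsf{M_Y}}
\newcommand{\rt}{\tilde{\rho}}
\newcommand{\set}[1]{\mathcal{#1}}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{Distributed Task Encoding with Posterior Lists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two correlated sources are encoded separately, and the decoder lists all pairs of sequences of positive posterior probability. For every support, the low-noise limit of the zero-undetected-error rate region is found: it is the Slepian--Wolf region with a graph entropy in place of the conditional entropies. For every moment of the list size, the least sum rate equals the joint R\'enyi entropy if the sources have a large common part, and it exceeds that entropy by an amount exponentially small in the min-entropy if the support has bounded degree.
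\end{abstract}

\section{Introduction}
Bracher, Lapidoth, and Pfister \cite{BLP} solved the distributed version of the task-encoding problem \cite{BL} for a decoder that lists every pair of sequences consistent with the two messages. They noted that the answer can be very different if impossible pairs are left off the list, and they treated this variant for identical sources. We study it for sources with arbitrary supports.

Let $\{(X_i,Y_i)\}$ be IID according to a PMF $P_{XY}$ with support $\set S\subseteq\set X\times\set Y$. The alphabets are finite, and every symbol has positive probability. Encoders $f_n$ and $g_n$ map $X^n$ and $Y^n$ to one of $\lfloor2^{n\RX}\rfloor$ and $\lfloor2^{n\RY}\rfloor$ messages, respectively. The list has size
\begin{multline}
L\triangleq|\{(x',y')\in\set S^n:\\ f_n(x')=f_n(X^n),\ g_n(y')=g_n(Y^n)\}|.
\end{multline}
For $\rho>0$, we call $(\RX,\RY)$ \emph{$\rho$-achievable} if some sequence of encoders yields $\E[L^\rho]\to1$. We call it \emph{$0$-achievable} if some sequence yields $\Pr[L>1]\to0$. The latter criterion is weaker; it is Slepian--Wolf coding \cite{SW} with a decoder that may erase but must never err. With $\rt\triangleq1/(1+\rho)$, the \emph{penalty}
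\begin{equation}
\Gamma_\rho\triangleq\inf(\RX+\RY)-H_{\rt}(X,Y)
\end{equation}
is nonnegative, where the infimum is over the $\rho$-achievable pairs and $H_{\rt}$ is R\'enyi entropy. If $P_{XY}$ has full support, then $\Gamma_\rho$ is positive unless $X$ and $Y$ are independent \cite{BLP}.

Our first result, Theorem~\ref{thm_noise}, holds for every support that contains the diagonal. If $X\sim P$ and $\Pr[X\ne Y]\to0$, then the region of $0$-achievable pairs tends to
\begin{align}
\RX&\ge\bar H,\label{eq_a}\\
\RY&\ge\bar H,\label{eq_b}\\
\RX+\RY&\ge H(P),\label{eq_c}
\end{align}
where $\bar H$ is a graph entropy that depends on $\set S$ and $P$. For vertex-transitive $\set S$ and uniform $P$, the same limit holds for every $\rho$.

Two further results hold for fixed sources and all $\rho\ge0$. If every symbol occurs in at most $\Delta$ pairs of $\set S$ and $p\triangleq\max P_{XY}$, then by Theorem~\ref{thm_sparse}
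\begin{equation}
\Gamma_\rho\le6\Delta\,p^{1/(10\Delta^2)}\label{eq_sparse}
\end{equation}
whenever the RHS is at most one. If the sources share a large independent uniform component, then by Theorem~\ref{thm_common}
\begin{equation}
\Gamma_\rho=0.
\end{equation}

Unlike a Slepian--Wolf decoder, ours cannot discard atypical pairs, so the messages must prove that these did not occur. When one encoder describes its sequence in full, the proof can be expensive: it costs $\bar H$ in the low-noise limit. Our results show that two encoders who share the load can avoid this cost. They mask the proof with source data that must be conveyed anyway.

The closest earlier results are the following. Csisz\'ar and Narayan \cite{CN} showed that forbidding undetected errors costs nothing on a channel whose law factorizes on its support; we assume no such factorization. The single-encoder counterpart of Theorem~\ref{thm_noise} is the convergence of the zero-undetected-error capacity to the Sperner capacity \cite{ACZ,BLS}. In distributed guessing, where no proof is needed, the least sum rate is $H_{\rt}(X,Y)$ \cite{Guess}. For two encoders and zero error, Koulgi et al.\ \cite{KTRR} gave inner and outer bounds and showed that successive encoding can be suboptimal. Edwards's theorem on harmonious colorings of bounded-degree graphs \cite{Edwards} is a zero-error relative of (\ref{eq_sparse}).

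We do not determine the region for an arbitrary source. By Theorem~\ref{thm_noise}, doing so would yield the Shannon capacity of every odd cycle.

Section~\ref{sec_def} collects the entropies we need, and Section~\ref{sec_list} bounds the moments of the list size. Sections~\ref{sec_noise}--\ref{sec_common} contain the three coding theorems. Section~\ref{sec_shape} shows that for $\rho>0$ the region need not have the Slepian--Wolf shape.

\section{R\'enyi Entropy and Graph Entropy}
\label{sec_def}
We use binary logarithms and write $a^+$ for $\max\{a,0\}$. For a PMF $P$ and $\rho>0$, the R\'enyi entropy and the tilted PMF are
\begin{equation}
H_{\rt}(P)\triangleq\frac{\log\sum_xP(x)^{\rt}}{1-\rt},\quad
\hat P(x)\triangleq\frac{P(x)^{\rt}}{\sum_{x'}P(x')^{\rt}}.
\end{equation}
As $\rho\to0$, $H_{\rt}$ tends to the Shannon entropy $H_1=H$. Direct substitution gives, for $X^n$ drawn IID from $P$,
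\begin{equation}
\E\bigl[\hat P^n(X^n)^{-\rho}\bigr]=2^{n\rho H_{\rt}(P)}.\label{eq_tilt}
\end{equation}
Every $\rho$-achievable pair satisfies
\begin{equation}
\RX+\RY\ge H_{\rt}(X,Y).\label{eq_conv}
\end{equation}
For $\rho=0$ this is the converse of \cite{SW}. For $\rho>0$, view $(f_n,g_n)$ as a single encoder on $\set S^n$ and use that any encoder with $\mathsf M$ messages for a source $Z$ has $\E[L^\rho]\ge2^{\rho[H_{\rt}(Z)-\log\mathsf M]}$ \cite[Lemma~1]{BLP}.

Suppose now that $\set X=\set Y$ and that $\set S$ contains the diagonal. A coloring of $\set T\subseteq\set X^\ell$ is \emph{proper} if distinct $x,x'\in\set T$ with $(x,x')\in\set S^\ell$ get different colors. Given $P$, let $\bar H$ be the infimum of all $R$ for which there are sets $\set T_\ell$ with $P^\ell(\set T_\ell)\to1$ that can be properly colored with at most $2^{\ell R}$ colors for all large $\ell$. This is the directed version of the complementary graph entropy \cite{KL}. Insisting on $\set T_\ell=\set X^\ell$ defines the Dilworth rate $\bar H_\infty$ \cite{ST}.

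Let $\Sigma$ be the exponential growth rate of the largest subset of $\set X^\ell$ that can be properly colored with one color. This is the Sperner capacity in the convention of \cite{BLS}; for symmetric $\set S$ it is the Shannon capacity. If $\set S$ is vertex-transitive and $P$ is uniform, then
\begin{equation}
\bar H=\bar H_\infty=\log|\set X|-\Sigma.\label{eq_trans}
\end{equation}
Indeed, counting gives $\bar H\ge\log|\set X|-\Sigma$. Covering $\set X^\ell$ by images of a largest such subset under random coordinatewise automorphisms gives $\bar H_\infty\le\log|\set X|-\Sigma$.

\section{Tags and the List Size}
\label{sec_list}
In all our codes, each encoder sends a \emph{tag} of its observation and uses the remaining rate for random binning. Given tag functions $u$ on $\set X$ and $v$ on $\set Y$ and a pair $(x,y)\in\set S$, consider all pairs in $\set S$ with the same two tags as $(x,y)$. Let $F$ be their number. Let $F_X$ be the largest number of them that share their second component, and $F_Y$ the largest number that share their first.

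\begin{lemma}
\label{lem_one}
Let $\mu$ and $\nu$ be PMFs on the tag alphabets, and let $\MX,\MY$ be integers with $\MX\mu(u(x))\ge1$ and $\MY\nu(v(y))\ge1$ for all $x$ and $y$. With all quantities evaluated at $(X,Y)$ and its tags, define
\begin{equation}
\Lambda\triangleq\frac{F}{\MX\MY\mu\nu}+\frac{F_X}{\MX\mu}+\frac{F_Y}{\MY\nu}.\label{eq_lambda}
\end{equation}
For every $\rho>0$, there are encoders of $X$ and $Y$ with $\MX$ and $\MY$ messages such that
\begin{equation}
\E[L^\rho]\le1+c_\rho\E\bigl[\min\{\Lambda,1\}+\Lambda^\rho\bigr],\label{eq_one}
\end{equation}
where $c_\rho$ depends only on $\rho$.
\end{lemma}

\begin{proof}
Reserve $\lfloor\MX\mu(u)\rfloor$ messages for each tag $u$, and assign to every $x$, independently and uniformly, one of those reserved for $u(x)$. Do the same for $y$. Fix the source pair $e_0$, and let $m\ge\MX\mu/2$ and $m'\ge\MY\nu/2$ be the numbers of messages reserved for its tags.

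Let $k\triangleq\lceil\rho\rceil$. Then $\E[(L-1)^k]$ is the sum, over all pairs $e_1,\ldots,e_k\ne e_0$ in $\set S$ with the tags of $e_0$, of the probability that all of them are listed. In this probability, $e_j$ contributes a factor $1/m$ if its first component is new, i.e., absent from $e_0,\ldots,e_{j-1}$, and a factor $1/m'$ if its second component is new. Given the earlier pairs, the contributions of all choices of $e_j$ thus add up to at most
\begin{equation}
\frac F{mm'}+\frac{jF_X}m+\frac{jF_Y}{m'}+j^2\le j^2(1+4\Lambda).
\end{equation}
For $j=1$ the last summand on the LHS is absent because $e_1\ne e_0$. Hence
\begin{equation}
\E[(L-1)^k]\le(k!)^2\,4\Lambda\,(1+4\Lambda)^{k-1}.
\end{equation}
If $\Lambda\le1$, this gives $\E[(L-1)^\rho]\le(k!)^25^k\Lambda$, since $L$ is an integer. If $\Lambda>1$, Jensen's inequality gives $\E[(L-1)^\rho]\le(k!)^25^k\Lambda^\rho$. Finally, $L^\rho\le1+2^\rho(L-1)^\rho$. Averaging over the source shows that some assignment satisfies (\ref{eq_one}).
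\end{proof}

We apply the lemma to $(X^n,Y^n)$. The RHS of (\ref{eq_one}) tends to one if the $\rho$-th moment of each term in (\ref{eq_lambda}) tends to zero.

\begin{lemma}
\label{lem_two}
Let $\rho>0$. Suppose that for all large $n$ there are tags on $\set X^n$ and $\set Y^n$ and PMFs $\mu,\nu$ such that, uniformly on $\set S^n$,
\begin{align}
F/(\mu\nu)&\le2^{n\delta+o(n)}/\hat P_{XY}^n(x^n,y^n),\label{eq_F}\\
F_X/\mu&\le2^{nr_X+o(n)},\quad F_Y/\nu\le2^{nr_Y+o(n)}.\label{eq_FX}
\end{align}
Then $(\RX,\RY)$ is $\rho$-achievable if $\RX>r_X$, $\RY>r_Y$, and $\RX+\RY>H_{\rt}(X,Y)+\delta$.
\end{lemma}

\begin{proof}
Since $F_X,F_Y\ge1$, (\ref{eq_FX}) ensures that Lemma~\ref{lem_one} applies for large $n$. The $\rho$-th moment of the first term in (\ref{eq_lambda}) vanishes by (\ref{eq_F}) and (\ref{eq_tilt}), and those of the other two by (\ref{eq_FX}).
\end{proof}

\begin{remark}
To meet (\ref{eq_F}), we make the two tags do two things. Together they reveal how probable the source pair is, which bounds $F$. They also look independent, so that sending them separately wastes no rate.
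\end{remark}

\section{Nearly Identical Sources}
\label{sec_noise}
Fix a positive PMF $P$ on $\set X=\set Y$ and a set $\set S$ that contains the diagonal. An \emph{$\varepsilon$-noise source} has support $\set S$, marginal $P_X=P$, and $\Pr[X\ne Y]\le\varepsilon$.

\begin{theorem}
\label{thm_noise}
For every $\set S$, $P$, and $(\RX,\RY)$, there are $\varepsilon,\rho_0>0$ such that the following holds for all $\varepsilon$-noise sources.
\begin{enumerate}
\item If one of (\ref{eq_a})--(\ref{eq_c}) fails, the pair is not $0$-achievable.
\item If (\ref{eq_a})--(\ref{eq_c}) hold strictly, it is $\rho$-achievable for all $\rho\le\rho_0$.
\end{enumerate}
Moreover, for any given $\rho>0$, a pair with $\RX,\RY>\bar H_\infty$ and $\RX+\RY>H_{\rt}(P)$ is $\rho$-achievable for all $\varepsilon$-noise sources once $\varepsilon$ is small enough.
\end{theorem}

\begin{proof}
We first prove the converse. Let the pair be $0$-achievable for an $\varepsilon$-noise source with $0<\varepsilon<1/4$. Then (\ref{eq_c}) follows from (\ref{eq_conv}). Call $(x,y)\in\set S^n$ \emph{good} if its list has size one and $x$ and $y$ differ in at most $2\varepsilon n$ positions. The source pair is good with probability tending to one, so the set $\set T_n$ of all $x$ that belong to a good pair satisfies $P^n(\set T_n)\to1$.

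For $x\in\set T_n$, fix a good pair $(x,y(x))$. Let $d(x)$ record the positions where $x$ and $y(x)$ differ and the symbols of both at these positions. It takes at most $2^{n\beta}$ values, where $\beta\triangleq h_{\mathrm b}(2\varepsilon)+4\varepsilon\log|\set X|$ and $h_{\mathrm b}$ is the binary entropy function.

Consider distinct $x,x'\in\set T_n$ with $d(x)=d(x')$ and $(x,x')\in\set S^n$, and put $y=y(x)$ and $y'=y(x')$. Then $y\ne y'$. Also, $(x,y')\in\set S^n$, because $y'$ agrees with $y$ at the recorded positions and with $x'$ elsewhere. If $f_n(x)=f_n(x')$, then $(x,y')$ is a second entry in the list of $(x',y')$. If $g_n(y)=g_n(y')$, it is a second entry in the list of $(x,y)$. Neither is possible, so $(f_n(x),d(x))$ and $(g_n(y(x)),d(x))$ are both proper colorings of $\set T_n$. Thus $\bar H\le\min\{\RX,\RY\}+\beta$, and $\beta\to0$ as $\varepsilon\to0$.

We now construct the codes. If both encoders sent the color of a block, the decoder could verify that the block is noise-free, but one of the two messages would be wasted. We therefore hide the two colors behind a mask taken from the preceding block. That block has been verified but not yet revealed.

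Choose $R<\min\{\RX,\RY\}$ with $R>\bar H$ for the second claim and $R>\bar H_\infty$ for the last. For large $\ell$, let $\set T\subseteq\set X^\ell$ be properly colored with $N\triangleq\lceil2^{\ell R}\rceil$ colors, where $P^\ell(\set T)\to1$ for the second claim and $\set T=\set X^\ell$ for the last.

Within each type class $T$, cut the color classes into pieces of size at most $\lceil|T|/N\rceil$, using at most $2N$ pieces. For $x\in\set T$, let $\gamma(x)\in\{0,\ldots,2N-1\}$ be the number of its piece, and let $h(x)$ be its rank within that piece modulo $2N$. If $x$ lies in the type class $T$, then at most
\begin{equation}
\varphi(x)\triangleq1+|T|/N^2\le1+2^{-2\ell R}/Q^\ell(x)\label{eq_phi}
\end{equation}
sequences share their type, $\gamma$, and $h$ with $x$. The inequality holds for every positive PMF $Q$, since $|T|\,Q^\ell(x)\le1$. We regard $\gamma$ and $h$ as vectors in $\{0,\ldots,D-1\}^d$, where $d\triangleq\lceil\sqrt\ell\rceil$ and $D\triangleq\lceil(2N)^{1/d}\rceil$.

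A \emph{frame} consists of $B$ blocks $x_1,\ldots,x_B\in\set X^\ell$. If one of them is outside $\set T$, the frame gets a special tag. Otherwise its tag lists, for $b=1,\ldots,B$, the type of $x_b$ and
\begin{equation}
a_b\triangleq\gamma(x_b)+h(x_{b-1}),\quad\alpha_b\triangleq\|\gamma(x_b)\|^2,
\end{equation}
with $h(x_0)\triangleq0$ and addition in $\mathbb Z^d$. The second encoder does the same with
\begin{equation}
a'_b\triangleq\gamma(y_b)-h(y_{b-1}),\quad\alpha'_b\triangleq\|\gamma(y_b)\|^2.
\end{equation}
Each encoder has at most
\begin{equation}
1+\bigl[(\ell+1)^{|\set X|}(2D)^d\,dD^2\bigr]^B\triangleq2^{B\ell R'}
\end{equation}
tags, and $R'\to R$ as $\ell\to\infty$.

We \emph{accept} a pair of tags if neither is special, the types agree, and $\|a_b+a'_b\|^2=2\alpha_b+2\alpha'_b$ for all $b$. We claim that every pair of frames in $\set S^{B\ell}$ with accepted tags satisfies $x_b=y_b$ for all $b$. Assume this for the blocks before $b$. Then the masks cancel in $a_b+a'_b$, and the parallelogram law gives
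\begin{equation}
\|\gamma(x_b)-\gamma(y_b)\|^2=2\alpha_b+2\alpha'_b-\|a_b+a'_b\|^2=0.
\end{equation}
So $x_b$ and $y_b$ have the same color. Since $(x_b,y_b)\in\set S^\ell$, they are equal, which proves the claim. Accepted tags therefore also reveal $\gamma(x_b)=(a_b+a_b')/2$ and $h(x_{b-1})=(a_b-a_b')/2$.

Let $G,G_X,G_Y$ be the quantities $F,F_X,F_Y$ for one frame. If the tags are accepted, then
\begin{equation}
G_X=G_Y=1,\quad G\le|\set X|^\ell\prod_{b<B}\varphi(X_b),\label{eq_G}
\end{equation}
where the blocks $X_b$ are IID $P^\ell$. In any case, all three are at most $|\set X|^{2B\ell}$. Identical frames with blocks in $\set T$ are accepted, so the probability of rejection is at most
\begin{equation}
\pi\triangleq B\bigl(1-P^\ell(\set T)\bigr)+B\ell\varepsilon.
\end{equation}

We tag a long sequence frame by frame and send the fewer than $B\ell$ leftover symbols uncoded. The quantities $F,F_X,F_Y$ multiply over the frames. Write $\langle G\rangle\triangleq(B\ell\rho)^{-1}\log\E[G^\rho]$. By Lemma~\ref{lem_one} with uniform $\mu$ and $\nu$, the pair is $\rho$-achievable if
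\begin{gather}
\RX>R'+\langle G_X\rangle,\quad\RY>R'+\langle G_Y\rangle,\label{eq_need1}\\
\RX+\RY>2R'+\langle G\rangle.\label{eq_need2}
\end{gather}

For the last claim, fix $\rho$, $B$, and $\ell$, and let $\varepsilon\to0$. Then $\pi\to0$, so $\langle G_X\rangle$ and $\langle G_Y\rangle$ tend to zero, and
\begin{equation}
\limsup_{\varepsilon\to0}\,\langle G\rangle\le\bigl(H_{\rt}(P)-2R\bigr)^++\frac{\log|\set X|}B+\frac{1+1/\rho}\ell,\label{eq_lim}
\end{equation}
where (\ref{eq_lim}) follows from (\ref{eq_G}), from (\ref{eq_phi}) with $Q=\hat P$, and from (\ref{eq_tilt}). Since $\RX+\RY>\max\{2R,H_{\rt}(P)\}$, conditions (\ref{eq_need1}) and (\ref{eq_need2}) hold if $B$ and $\ell$ are large and $\varepsilon$ is small.

For the second claim, let $\rho\to0$. Then $\langle G\rangle$ decreases to $\E[\log G]/(B\ell)$, uniformly over the sources because $G$ is bounded. The same holds for $G_X$ and $G_Y$, whose limits are at most $2\pi\log|\set X|$. By (\ref{eq_G}), by (\ref{eq_phi}) with $Q=P$, and by the law of large numbers,
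\begin{multline}
\frac{\E[\log G]}{B\ell}\le\bigl(H(P)-2R\bigr)^++\frac{\log|\set X|}B\\+2\pi\log|\set X|+o(1),
\end{multline}
where $o(1)$ refers to $\ell\to\infty$. We obtain (\ref{eq_need1}) and (\ref{eq_need2}) by choosing $B$, $\ell$, $\varepsilon$, and $\rho_0$ in this order.
\end{proof}

By (\ref{eq_trans}), the theorem determines the limit for every $\rho\ge0$ when $\set S$ is vertex-transitive and $P$ is uniform. For example, let $Y-X\in\{0,1\}$ modulo three. Here $\Sigma=1$ \cite{CFGLS,Blokhuis}, so $\bar H=\log\frac32$. The least sum rate tends to $\log3$, whereas it tends to $\log\frac92$ if one sequence must be recoverable from its own message.

\begin{remark}
The test by squared norms is Behrend's \cite{Behrend}. It underlies the graphs of Ruzsa and Szemer\'edi \cite{RS} and the equality protocols of Alon, Efremenko, and Sudakov \cite{AES}. What we add is the chaining, by which each verified block supplies the mask for the next.
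\end{remark}

\section{Sources with Sparse Support}
\label{sec_sparse}
We call $x$ and $y$ \emph{neighbors} if $(x,y)\in\set S$.

\begin{theorem}
\label{thm_sparse}
Suppose that every symbol has at most $\Delta\ge2$ neighbors. Let $\delta\in(0,1]$ and $r\triangleq5\Delta^2\log(6\Delta/\delta)$, and assume that $p\triangleq\max P_{XY}\le2^{-2r}$. Then for every $\rho\ge0$, all pairs with $\RX,\RY\ge r$ and $\RX+\RY>H_{\rt}(X,Y)+\delta$ are $\rho$-achievable. In particular, (\ref{eq_sparse}) holds.
\end{theorem}

\begin{proof}
The last assertion follows from the first upon choosing $\delta$ so that $p=2^{-2r}$, because $H_{\rt}(X,Y)\ge\log(1/p)$. The case $\rho=0$ follows by letting $\rho\to0$, so assume $\rho>0$. Write $\hat P$ for $\hat P_{XY}$. Since $\sum P_{XY}^{\rt}\ge p^{\rt-1}$, we have $\hat P\le p$. Put
\begin{gather}
\eta\triangleq\delta/6,\quad z\triangleq\Delta/\eta,\quad\chi\triangleq\Delta^2,\\
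J\triangleq\lceil\eta^{-1}\log z\rceil,\quad q\triangleq\lceil\chi J/\eta\rceil.
\end{gather}
Then $z\ge12$, $2^r=z^{5\chi}$, $J\le z/\eta$, and $q+J\le z^4$.

We first quantize the probabilities. For $(x,y)\in\set S$, let
\begin{align}
k(x,y)&\triangleq\min\bigl\{J,\lfloor-\eta^{-1}\log\hat P(x|y)\rfloor\bigr\},\\
W(x,y)&\triangleq\hat P_Y(y)\,2^{-\eta k(x,y)},
\end{align}
where $\hat P_Y$ is the marginal of $\hat P$. Since $\hat P(x|y)\le2^{-\eta k}\le2^\eta\hat P(x|y)+1/z$, we have
\begin{equation}
\hat P\le W\le\Delta p,\qquad\textstyle\sum_{\set S}W\le1+2\eta.\label{eq_W}
\end{equation}

Greedily choose $c\colon\set X\to\{1,\ldots,\chi\}$ so that the neighbors of each $y$ get distinct colors. Draw masks $s(x)$ and $s(y,j)$ independently and uniformly from $\{0,\ldots,q-1\}$. Give each $y$ the table $t(y)=(t_1(y),\ldots,t_\chi(y))$, where
\begin{equation}
t_j(y)\triangleq s(x)+k(x,y)
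\end{equation}
if $y$ has a neighbor $x$ of color $j$, and $t_j(y)\triangleq s(y,j)$ otherwise. On $\set S$ we then have
\begin{equation}
W(x,y)=2^{\eta s(x)}\cdot\hat P_Y(y)\cdot2^{-\eta t_{c(x)}(y)}.\label{eq_fact}
\end{equation}

Next we fix masks for which color and table look independent. Let $W_j$ be the total weight $W$ of the pairs with $c(x)=j$, and let $w(j,t)$ be the weight of those that also have $t(y)=t$. The entries of a table are independent, so $\E[w(j,t)]\le W_jq^{-\chi}$. Two tables $t(y)$ and $t(y')$ are independent unless $y$ and $y'$ share a neighbor, which for given $y$ holds for at most $\Delta^2$ symbols $y'$. Bounding each covariance by $\Pr[t(y)=t]$ and using (\ref{eq_W}), we get
\begin{equation}
\sum_{j,t}\operatorname{Var}[w(j,t)]\le\Delta^2\cdot\Delta p\cdot\sum_{\set S}W\le2\Delta^3p.
\end{equation}
By Chebyshev's inequality, the probability that some $w(j,t)$ exceeds its mean by more than $\eta/(\chi q^\chi)$ is at most
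\begin{equation}
2\Delta^7\eta^{-2}q^{2\chi}p<z^{8\chi+8}p\le z^{10\chi}p\le1.
\end{equation}
We fix masks for which this does not happen.

Let $\mu_1(j)$ be the PMF proportional to $W_j+\eta/\chi$, and let $\nu_1$ be uniform on $\{0,\ldots,q+J-1\}^\chi$. Then
\begin{align}
w(j,t)&\le(1+3\eta)(1+J/q)^\chi\,\mu_1(j)\,\nu_1(t)\label{eq_w1}\\
&\le2^\delta\mu_1(j)\,\nu_1(t),\label{eq_w2}
\end{align}
where (\ref{eq_w1}) follows from (\ref{eq_W}) and the choice of the masks; and (\ref{eq_w2}) holds because $\chi J/q\le\eta$ and $e^{4\eta}\le2^{6\eta}$.

The tag of $x^n$ is its type together with its $n$ colors, and the tag of $y^n$ is its type together with its $n$ tables. Let $\mu$ and $\nu$ be the products of the uniform PMFs on the types with $\mu_1^n$ and $\nu_1^n$, respectively. By (\ref{eq_fact}), the two tags determine $W^n\triangleq\prod_iW(x_i,y_i)$. Therefore,
\begin{align}
F\cdot\hat P^n(x^n,y^n)&\le F\cdot W^n\label{eq_s1}\\
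&\le\textstyle\prod_iw\bigl(c(x_i),t(y_i)\bigr)\label{eq_s2}\\
&\le2^{n\delta+o(n)}\mu\nu,\label{eq_s3}
\end{align}
where (\ref{eq_s1}) follows from (\ref{eq_W}); (\ref{eq_s2}) holds because its RHS is the total weight of all pairs with the given colors and tables; and (\ref{eq_s3}) follows from (\ref{eq_w2}), as there are only polynomially many types. This is (\ref{eq_F}).

Finally, $F_X=1$, $F_Y\le\Delta^n$, $1/\mu_1\le2\chi/\eta\le z^3$, and $\Delta/\nu_1\le z^{4\chi+1}$. So (\ref{eq_FX}) holds with $r_X,r_Y<r$, and Lemma~\ref{lem_two} completes the proof.
\end{proof}

\begin{remark}
The masked table is borrowed from the private simultaneous messages of Feige, Kilian, and Naor \cite{FKN}. Their masks are common randomness. Ours are fixed functions of $X$, which the second encoder evaluates for each of its few candidates.
\end{remark}

\section{Sources with a Common Part}
\label{sec_common}
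When the encoders share part of their observations, the penalty can be removed entirely.

\begin{theorem}
\label{thm_common}
Let $X=(C,A)$ and $Y=(C,B)$, where $(A,B)$ has an arbitrary PMF on $\set A\times\set B$, and $C$ is uniform on $\set C$ and independent of $(A,B)$. Let $m\triangleq|\set A||\set B|$, and assume that $|\set C|\ge(m+1)^m$. Then for every $\rho\ge0$, all pairs with $\RX>m\log|\set A|$, $\RY>m\log|\set B|$, and $\RX+\RY>H_{\rt}(X,Y)$ are $\rho$-achievable. In particular, $\Gamma_\rho=0$.
\end{theorem}

\begin{proof}
The last assertion follows from the first and (\ref{eq_conv}), because $m\log m\le\log|\set C|\le H_{\rt}(X,Y)$. As before, we may assume $\rho>0$.

The encoders use $C^n$ to mix their symbols with dummy symbols that cancel the dependence. Put
\begin{equation}
\theta_{ab}\triangleq\hat P_{AB}(a,b),\quad n_{ab}\triangleq\lfloor n(1-\theta_{ab})\rfloor,
\end{equation}
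and $N\triangleq n+\sum n_{ab}$, so $mn-m\le N\le mn$. A \emph{pattern} is a word of length $N$ with $n$ blanks and $n_{ab}$ copies of each $(a,b)\in\set A\times\set B$. The number $D$ of patterns is at most $(m+1)^N\le|\set C|^n$, and
\begin{align}
D&\ge2^{-o(n)}(N/n)^N\textstyle\prod_{a,b}(n/n_{ab})^{n_{ab}}\label{eq_D1}\\
&\ge2^{-o(n)}m^N\textstyle\prod_{a,b}(1-\theta_{ab})^{-n_{ab}},\label{eq_D2}
\end{align}
where factors with exponent zero are read as one; (\ref{eq_D1}) is the standard bound on the size of a type class; and (\ref{eq_D2}) follows from the definitions of $N$ and $n_{ab}$.

Map $\set C^n$ to the patterns so that each has at most $2|\set C|^n/D$ preimages. Filling the blanks of the pattern of $C^n$ with $(A_1,B_1),\ldots,(A_n,B_n)$ gives a word over $\set A\times\set B$. Its first components form the first encoder's tag, and its second components form the second encoder's. Let $\mu$ and $\nu$ be uniform on $\set A^N$ and $\set B^N$.

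Since the numbers of dummy pairs are fixed, the two tags reveal how often each $(a,b)$ occurs in $(A^n,B^n)$, say $\ell_{ab}$ times. A source pair with these tags is determined by $C^n$, and its pattern is determined by the positions of the blanks. Hence,
\begin{align}
F&\le\frac{2|\set C|^n}D\prod_{a,b}\binom{n_{ab}+\ell_{ab}}{\ell_{ab}}\\
&\le\frac{2|\set C|^n}D\prod_{a,b}\theta_{ab}^{-\ell_{ab}}(1-\theta_{ab})^{-n_{ab}}\label{eq_c2}\\
&\le2^{o(n)}m^{-N}/\hat P_{XY}^n(X^n,Y^n),\label{eq_c3}
\end{align}
where (\ref{eq_c2}) holds because a binomial probability is at most one; and (\ref{eq_c3}) follows from (\ref{eq_D2}). Since $\mu\nu=m^{-N}$, this is (\ref{eq_F}) with $\delta=0$. Given $C^n$, the tags determine $A^n$ and $B^n$, so $F_X=F_Y=1$. Lemma~\ref{lem_two} now applies with $r_X=m\log|\set A|$ and $r_Y=m\log|\set B|$.
\end{proof}

\begin{remark}
Let $(A,B)$ have full support and let $\rho=0$. Then $A^n$ must be recoverable from $C^n$ and the first message, so $\RX\ge H(A)$. Describing $Y^n$ in full thus incurs a penalty of at least $I(A;B)$, which Theorem~\ref{thm_common} avoids. The dummy symbols recall Rivest's chaffing \cite{Rivest}, and the induced packing of graphs that they produce is related to \cite{FF}.
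\end{remark}

\section{On the Shape of the Region}
\label{sec_shape}
The preceding results suggest that the region might always be described by (\ref{eq_conv}) and the two single-encoder constraints, i.e., the least rate of each encoder when the other's rate is unlimited. For $\rho>0$, this is false.

\begin{theorem}
\label{thm_shape}
Let $X=(C,A)$ and $Y=(C,B)$, where $A$ is uniform on $\{0,1\}^j$, $B$ is obtained by flipping each bit of $A$ independently with probability $q\in(0,\frac12)$, and $C$ is an independent uniform bit. For $\rho>0$, every $\rho$-achievable pair satisfies
\begin{equation}
\RX+\RY\ge2j+2q\min\{\rho,1\}.\label{eq_shape}
\end{equation}
\end{theorem}

Here rate $j$ suffices for either encoder if the other sends everything, and $H_{\rt}(X,Y)\le2j$ for large $j$. So (\ref{eq_shape}) is an additional constraint.

\begin{proof}
We use reverse hypercontractivity \cite{MORSS}: for all sets $\set A,\set B\subseteq\{0,1\}^{jn}$,
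\begin{equation}
\Pr[A^n\in\set A,B^n\in\set B]\ge\bigl(|\set A||\set B|/4^{jn}\bigr)^{1/(2q)}.\label{eq_rev}
\end{equation}
For $c\in\{0,1\}^n$, let $\set U_c$ and $\set V_c$ be the ranges of $f_n(c,\cdot)$ and $g_n(c,\cdot)$. If $f_n(C^n,A^n)=f_n(C^n,a)$ for some $a\ne A^n$, then $L>1$, and similarly for $g_n$. Since $\Pr[L>1]\to0$, the average of $|\set U_c||\set V_c|$ over $c$ is at least $4^{jn}/2$ for large $n$. By the Cauchy--Schwarz inequality over the message pairs, the average of $|\set U_c\cap\set U_{c'}||\set V_c\cap\set V_{c'}|$ over $(c,c')$ is then at least
\begin{equation}
\tfrac14\,4^{jn}\,2^{-n\sigma},\qquad\sigma\triangleq\RX+\RY-2j.\label{eq_cs}
\end{equation}

Let $L'$ be the number of $c'$ with $f_n(X^n)\in\set U_{c'}$ and $g_n(Y^n)\in\set V_{c'}$. Then $L'\le\min\{L,2^n\}$. Given $C^n=c$, a fixed $c'$ is counted exactly when $(A^n,B^n)$ lies in a product set whose sides have at least $|\set U_c\cap\set U_{c'}|$ and $|\set V_c\cap\set V_{c'}|$ elements. With $\rho'\triangleq\min\{\rho,1\}$,
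\begin{align}
\E[L^\rho]&\ge2^{-n(1-\rho')}\E[L']\label{eq_r1}\\
&\ge2^{n\rho'}\bigl(2^{-n\sigma}/4\bigr)^{1/(2q)},\label{eq_r2}
\end{align}
where (\ref{eq_r1}) holds because $L'\le\min\{L,2^n\}$; and (\ref{eq_r2}) follows from (\ref{eq_rev}), (\ref{eq_cs}), and Jensen's inequality. The LHS is bounded, so $\sigma\ge2q\rho'$.
\end{proof}

The excess in (\ref{eq_shape}) vanishes as $\rho\to0$. We do not know whether, for $\rho=0$, the two single-encoder constraints and $\RX+\RY\ge H(X,Y)$ describe the region of every source, as they do in the limit of Theorem~\ref{thm_noise}.

\begin{thebibliography}{99}
\bibitem{BLP} A. Bracher, A. Lapidoth, and C. Pfister, ``Distributed task encoding,'' in \emph{Proc. ISIT}, 2017; arXiv:1705.02247.
\bibitem{BL} C. Bunte and A. Lapidoth, ``Encoding tasks and R\'enyi entropy,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.
\bibitem{SW} D. Slepian and J. K. Wolf, ``Noiseless coding of correlated information sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~19, 1973.
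\bibitem{CN} I. Csisz\'ar and P. Narayan, ``Channel capacity for a given decoding metric,'' \emph{IEEE Trans. Inf. Theory}, vol.~41, 1995.
\bibitem{ACZ} R. Ahlswede, N. Cai, and Z. Zhang, ``Erasure, list, and detection zero-error capacities for low noise and a relation to identification,'' \emph{IEEE Trans. Inf. Theory}, vol.~42, 1996.
\bibitem{BLS} C. Bunte, A. Lapidoth, and A. Samorodnitsky, ``The zero-undetected-error capacity approaches the Sperner capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.
\bibitem{Guess} A. Bracher, A. Lapidoth, and C. Pfister, ``Guessing with distributed encoders,'' \emph{Entropy}, vol.~21, 2019.
\bibitem{KTRR} P. Koulgi, E. Tuncel, S. L. Regunathan, and K. Rose, ``On zero-error coding of correlated sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, 2003.
\bibitem{Edwards} K. Edwards, ``The harmonious chromatic number of bounded degree graphs,'' \emph{J. London Math. Soc.}, vol.~55, 1997.
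\bibitem{KL} J. K\"orner and G. Longo, ``Two-step encoding for finite sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~19, 1973.
\bibitem{ST} G. Simonyi and \'A. T\'oth, ``Dilworth rate: A generalization of Witsenhausen's zero-error rate for directed graphs,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, 2015.
\bibitem{CFGLS} A. R. Calderbank, P. Frankl, R. L. Graham, W.-C. W. Li, and L. A. Shepp, ``The Sperner capacity of linear and nonlinear codes for the cyclic triangle,'' \emph{J. Algebraic Combin.}, vol.~2, 1993.
\bibitem{Blokhuis} A. Blokhuis, ``On the Sperner capacity of the cyclic triangle,'' \emph{J. Algebraic Combin.}, vol.~2, 1993.
\bibitem{Behrend} F. A. Behrend, ``On sets of integers which contain no three terms in arithmetical progression,'' \emph{Proc. Natl. Acad. Sci. USA}, vol.~32, 1946.
\bibitem{RS} I. Z. Ruzsa and E. Szemer\'edi, ``Triple systems with no six points carrying three triangles,'' \emph{Colloq. Math. Soc. J\'anos Bolyai}, vol.~18, 1978.
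\bibitem{AES} N. Alon, K. Efremenko, and B. Sudakov, ``Testing equality in communication graphs,'' arXiv:1605.01658, 2016.
\bibitem{FKN} U. Feige, J. Kilian, and M. Naor, ``A minimal model for secure computation,'' in \emph{Proc. STOC}, 1994.
\bibitem{Rivest} R. L. Rivest, ``Chaffing and winnowing: Confidentiality without encryption,'' \emph{CryptoBytes}, vol.~4, 1998.
\bibitem{FF} P. Frankl and Z. F\"uredi, ``Colored packing of sets,'' \emph{Ann. Discrete Math.}, vol.~34, 1987.
\bibitem{MORSS} E. Mossel, R. O'Donnell, O. Regev, J. E. Steif, and B. Sudakov, ``Non-interactive correlation distillation, inhomogeneous Markov chains, and the reverse Bonami--Beckner inequality,'' \emph{Israel J. Math.}, vol.~154, 2006.
\end{thebibliography}
\end{document}
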